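\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\df}{def}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\a{{\alpha}}
\def\g{{\gamma}}
\def\D{{\Delta}}
\def\L{{\Lambda}}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\U{\mathbb U}
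\def\K{\mathbb K}
\def\cR{{\mathcal R}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cT{{\mathcal T}}
\def\cF{{\mathcal F}}
\def\cU{{\mathcal U}}
\def\cD{{\mathcal D}}
\def\cX{{\mathcal X}}
\def\be{{\mathbf e}}
\def\ba{{\mathbf a}}
\def\m{{\mathbf m}}

\begin{document}

\title{Growth of Twisted Torsion Numbers of Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The torsion in the twisted homology of the finite abelian covers of a link exterior is known to have a Mahler measure as its upper growth rate. We prove an asymptotic formula, with a power-saving error term, that holds for every such cover and every ${\rm GL}_N\Z$ representation. Its only correction term involves a bounded number of values of the factors of the twisted Alexander polynomial.

The upper limit is shown to be a true limit once a sparse set of covers is omitted. For a 2-component link, only $O(x^\varepsilon)$ of the roughly $x^2$ covers of degree at most $x$ are omitted. For any link, the limit over the directed set of all finite abelian covers exists.
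\end{abstract}

\section{Introduction}

Torsion numbers of cyclic covers are among the oldest invariants of a knot. R.~Riley \cite{riley} and F.~Gonz\'alez-Acu\~na and H.~Short \cite{gs} found that their exponential growth rate is the logarithmic Mahler measure of the Alexander polynomial. The existence of this rate is a Diophantine fact. It rests on A.O.~Gelfond's theorem that roots of unity cannot approach an algebraic number exponentially fast.

For a link of $d$ components, the finite abelian covers are indexed by the finite-index subgroups $\L$ of $\Z^d$. D.~Silver and S.~Williams \cite{sw02} used algebraic dynamics to identify the upper limit of the normalized torsion as $\L$ expands in all directions, and they conjectured that the limit exists. In \cite{sw08} they introduced twisting by a representation in ${\rm GL}_N\Z$. Under a nonvanishing hypothesis, their main theorem expresses the upper limit as a difference of entropies and places it between two Mahler measures. T.~Le \cite{le} later computed the upper limit exactly, with no hypothesis. J.~Raimbault \cite{raimbault} obtained the lower bound for it independently.

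Less is known about the limit when $d\ge2$. The difficulty is that a polynomial might be extremely small, without vanishing, at a point whose coordinates are roots of unity. D.~Lind, K.~Schmidt and E.~Verbitskiy \cite{lsv} overcame it for \emph{atoral} polynomials, whose zeros in the unit torus have codimension at least 2. V.~Dimitrov and P.~Habegger \cite{dh} added an error term. However, the symmetry of Alexander polynomials often forces zeros of codimension 1. For general polynomials, convergence has been proved only along special families of subgroups. These are the highly elongated ones of \cite{schmidt, le, raimbault}, and the cubical ones $q\Z^d$ treated by Dimitrov \cite{dimitrov}.

Here we treat all subgroups, for every link and representation. We show that any failure of convergence is caused by a bounded number of characters of the covering group, or of certain subgroups of it (Theorem \ref{main}). Two kinds of convergence follow. First, the limit exists outside a sparse set of subgroups. The number of subgroups of index at most $x$ has order $x^d$, and we omit $O(x^{d-2+\varepsilon})$ of them. Second, the limit exists, with no omissions, along covers that are far from cyclic. In particular it exists along every sequence $\L_j\subseteq q_j\Z^d$ with $q_j\to\infty$.

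We do not prove that the limit exists without restriction. We show that this is equivalent to a pointwise estimate for sums of roots of unity (Corollary \ref{criterion}), of a kind that is open even for five terms \cite{cheng}.

Section \ref{statements} contains the statements. In Section \ref{periodic} we replace torsion numbers by Riemann sums. Section \ref{small} studies the small terms of these sums, and Section \ref{proofs} completes the proofs. Examples are given in Section \ref{examples}.

\section{Twisted torsion numbers}\label{statements}

Let $\ell\subset{\mathbb S}^3$ be an oriented link with $d\ge2$ components, exterior $X$ and group $\pi$. Let $\g:\pi\to{\rm GL}_N\Z$ be a representation, and put $V=\Z^N$ and $\cR=\Z[\Z^d]=\Z[t_1^{\pm1},\ldots,t_d^{\pm1}]$. As in \cite{sw08}, the twisted homology $H_*(X';V)$ of the universal abelian cover is computed by the complex of finitely generated free $\cR$-modules
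$$C_*=(\cR\otimes_\Z V)\otimes_{\Z[\pi]}C_*(\tilde X).$$

By a \emph{lattice} we mean a finite-index subgroup $\L\subseteq\Z^d$. Its shortest nonzero vector has length $\<\L\>$. The number of lattices of index at most $x\ge 1$ lies between two positive multiples of $x^d$. Each lattice determines a cover $X_\L$, and $H_*(X_\L;V)$ is the homology of $C_*\otimes_\cR\Z[\Z^d/\L]$.

The \emph{order} $\D_0$ of a finitely generated $\cR$-module is the greatest common divisor of its 0th elementary ideal. It is multiplicative in short exact sequences, and it is nonzero for torsion modules.

\begin{definition}
The \emph{twisted torsion number} $b_{\L,\g}$ is the number of torsion elements of the abelian group $H_1(X_\L;V)$. We write $\D$ for the order of the $\cR$-torsion submodule of $H_1(X';V)$.
\end{definition}

Thus $\D$ is never zero. It equals the twisted Alexander polynomial $\D_{\ell,\g}$ whenever the latter is nonzero.

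Let $\U\subset\C$ be the unit circle. For $\theta\in\C^d$ put $\be(\theta)=(e^{2\pi i\theta_1},\ldots,e^{2\pi i\theta_d})$. The character group of $\Z^d/\L$ is
$$\Omega_\L=\{\zeta\in\U^d:\zeta^\a=1\text{ for all }\a\in\L\}.$$
For $0\ne P\in\cR$, the logarithmic Mahler measure and its Riemann sums are
$$m(P)=\int_{[0,1]^d}\log|P(\be(\theta))|\,d\theta,\qquad
m_\L(P)=\frac1{|\Omega_\L|}\sum_{\zeta\in\Omega_\L,\ P(\zeta)\ne0}\log|P(\zeta)|.$$

Theorem 3.10 of \cite{sw08} assumes that the twisted coloring polynomial $D_{\ell,\g}$ is nonzero. It bounds the upper growth rate of $b_{\L,\g}$ below by the Mahler measure of Wada's invariant and above by $m(D_{\ell,\g})$. Le's theorem on chain complexes, applied to $C_*$, sharpens this as follows.

\begin{prop}\label{leprop}{\rm\cite{le}} For any $\ell$ and $\g$,
$$\limsup_{\<\L\>\to\infty}\frac{\log b_{\L,\g}}{|\Z^d/\L|}=m(\D).$$
\end{prop}

We will recover Proposition \ref{leprop} rather than use it. We do use the next result.

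\begin{prop}\label{atoral}{\rm\cite[Theorem 1.2]{dh}} Let $0\ne Q\in\cR$. Suppose that the Zariski closure of $\{\zeta\in\U^d:Q(\zeta)=0\}$ in $(\C^\times)^d$ is empty or has codimension at least $2$. Then $m_\L(Q)=m(Q)+O(\<\L\>^{-\kappa})$ for some $\kappa>0$.
\end{prop}

For $0\ne P\in\cR$, let $M_P$ be the smallest direct summand of $\Z^d$ that contains all differences of exponents of $P$. We call its rank the \emph{rank} of $P$. A monomial multiple of $P$ lies in $\Z[M_P]$, so $|P(\zeta)|$ is defined for every unitary character $\zeta$ of $M_P$.

\begin{definition}\label{critical}
(1) An irreducible $P\in\cR$ is \emph{critical} if it has rank at least 2 and does not satisfy the hypothesis of Proposition \ref{atoral}.

(2) Given $\L$, let $A_P=M_P/(M_P\cap\L)$, and let $e_P$ be the exponent of this finite group. With $\varphi$ denoting Euler's function, put
$$\rho_P(\L)=\varphi(e_P)/|A_P|.$$

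(3) Consider the numbers $\max\{0,-\log|P(\zeta)|\}$, one for each character $\zeta$ of $A_P$ with $P(\zeta)\ne0$. Add the $k$ largest (all of them, if there are fewer than $k$) and divide by $|A_P|$. The result is the \emph{deficit} $\df^k_P(\L)$.
\end{definition}

We measure the departure from the expected growth by
$$E(\L)=m(\D)-\frac{\log b_{\L,\g}}{|\Z^d/\L|}.$$
In the theorem, sums run over the critical factors $P$ of $\D$, with multiplicity. We let $r$ be the least rank of such a factor, or $r=d$ if there is none. Note that $2\le r\le d$.

\begin{theorem}\label{main}
Let $\ell$ be an oriented link with $d\ge2$ components, and let $\g:\pi\to{\rm GL}_N\Z$ be any representation. There are an integer $k$ and constants $C,\kappa>0$ with the following properties.
\begin{itemize}
\item[\rm(1)] For every lattice $\L$,
$$\Bigl|E(\L)-\sum_P\df^k_P(\L)\Bigr|\le C\<\L\>^{-\kappa}.$$
\item[\rm(2)] For every lattice $\L$,
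$$-C\<\L\>^{-\kappa}\le E(\L)\le C\<\L\>^{-\kappa}+C\sum_P\rho_P(\L).$$
\item[\rm(3)] For $\varepsilon>0$ and $x,y\ge1$, the number of lattices of index at most $x$ with
$$|E(\L)|>C\<\L\>^{-\kappa}+1/y$$
is $O(y^dx^{d-r+\varepsilon})$. The implied constant depends only on $\ell$, $\g$ and $\varepsilon$.
\end{itemize}
\end{theorem}

\begin{cor}\label{sparse}
There is a set $\mathcal E$ of lattices, having $O_\varepsilon(x^{d-r+\varepsilon})$ members of index at most $x$ for every $\varepsilon>0$, such that
$$\lim_{\<\L\>\to\infty,\ \L\notin\mathcal E}\ \frac{\log b_{\L,\g}}{|\Z^d/\L|}=m(\D).$$
\end{cor}

When $r=d$, as is the case for every 2-component link, only $O_\varepsilon(x^\varepsilon)$ integers up to $x$ occur as the index of an omitted lattice. The next corollary omits nothing.

\begin{cor}\label{net}
{\rm(1)} We have $E(\L)=O(q^{-\kappa})$ uniformly for all $q\ge1$ and all lattices $\L\subseteq q\Z^d$. In particular, $|\Z^d/\L|^{-1}\log b_{\L,\g}$ converges to $m(\D)$ over the directed set of all finite abelian covers of $X$.

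{\rm(2)} If $r=d$, then it converges to $m(\D)$ along every sequence with $\<\L\>\to\infty$ and $\varphi(e)/|\Z^d/\L|\to0$, where $e$ is the exponent of $\Z^d/\L$.
\end{cor}

\begin{cor}\label{criterion}
The upper limit in Proposition \ref{leprop} is a limit if and only if, for each critical factor $P$ of $\D$,
$$\max\{0,-\log|P(\zeta)|\}=o(\ord\zeta)\quad\text{as }\<\ker\zeta\>\to\infty.$$
Here $\zeta$ ranges over the finite-order characters of $M_P$ with $P(\zeta)\ne0$.
\end{cor}

\begin{remark}
(1) For $\L=q\Z^d$, the convergence in Corollary \ref{net} is due to Dimitrov \cite{dimitrov}, in combination with \cite{le}.

(2) The link enters the proof only through a finitely generated $\cR$-module. The same statements therefore hold for the number of components of the group of $\L$-periodic points of any Noetherian algebraic $\Z^d$-action, such as the coloring system of \cite{sw08}. In that setting $\D$ is the order of the torsion submodule of the dual module.
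\end{remark}

\section{Torsion numbers and periodic points}\label{periodic}

From now on we write
$$A=\Z^d/\L,\qquad n=|A|,\qquad\delta=\<\L\>,\qquad\Omega=\Omega_\L,\qquad\nu=n\log(2\delta)/\delta.$$
By Minkowski's theorem, $\delta^d=O(n)$. Implied constants, and the positive constants $c,C,\kappa$, may depend on fixed modules and polynomials and may change from line to line. They never depend on $\L$. The sum of the absolute values of the coefficients of $f\in\cR$ is $\|f\|$. Tensor products and Tor groups are over $\cR$.

For a finitely generated abelian group $H$, let $\tor(H)$ be the logarithm of the order of its torsion subgroup. If a homomorphism $H\to H'$ has finite kernel and cokernel, then $|\tor(H)-\tor(H')|$ is at most the sum of the logarithms of their orders.

\begin{prop}\label{reduction}
Let $\cM$ be a finitely generated $\cR$-module with torsion submodule $\cT$. Then
$$\tor(\cM\otimes\Z[A])=n\sum_Pm_\L(P)+O(\nu),$$
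where $P$ runs over all irreducible factors of $\D_0(\cT)$, with multiplicity.
\end{prop}

The plan of the proof is Le's \cite{le}: discard a few characters, bound the cost by volumes, and compare modules up to pseudo-isomorphism. What we add is the error term.

Fix $0\ne F\in\cR$. By Laurent's theorem \cite{laurent}, there are finitely many nonzero $\a_j\in\Z^d$ such that every zero of $F$ of finite order is a zero of $\Phi=\prod_j(t^{\a_j}-1)$. Put
$$\Omega^*=\{\zeta\in\Omega:\Phi(\zeta)\ne0\},\qquad K=\{z\in\Z[A]:\Phi z=0\},\qquad S=\Z[A]/K.$$
Then $S\cong\Phi\Z[A]$ is a free abelian group, and multiplication by $f\in\cR$ on it has eigenvalues $f(\zeta)$, $\zeta\in\Omega^*$. Hence any divisor $f$ of $F\Phi$ acts injectively on $S$, and
\begin{equation}\label{norm}
|S/fS|=\prod_{\zeta\in\Omega^*}|f(\zeta)|.
\end{equation}
The order $o_j$ of $\a_j$ in $A$ is at least $\delta/|\a_j|$. As $\zeta$ runs over $\Omega$, the power $\zeta^{\a_j}$ equals each $o_j$th root of unity $n/o_j$ times. Therefore
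\begin{equation}\label{few}
{\rm rank}\,K=|\Omega\setminus\Omega^*|=O(n/\delta).
\end{equation}

\begin{lemma}\label{discard}
For any finitely generated $\cR$-module $\cM$,
$$\tor(\cM\otimes\Z[A])=\tor(\cM\otimes S)+O(\nu).$$
\end{lemma}

\begin{proof}
Let $G=S/\Phi S$. The product of the nonzero numbers $|\zeta^{\a_j}-1|$, $\zeta\in\Omega$, is $o_j^{n/o_j}$. Those with $\zeta\notin\Omega^*$ have a positive integer as their product, by Galois invariance. So (\ref{norm}) gives $\log|G|\le\sum_j(n/o_j)\log o_j=O(\nu)$.

Tensor the exact sequence $0\to K\oplus\Phi\Z[A]\to\Z[A]\to G\to0$ with $\cM$. A fixed free resolution of $\cM$ shows that $\cM\otimes G$ and $\Tor_1(\cM,G)$ have order at most $|G|^C$. It remains to prove that $\tor(\cM\otimes K)=O(\nu)$.

Make $A$ an orthonormal basis of $\R[A]$. Every subgroup of $\Z[A]^a$ has covolume at least 1 in its real span. Multiplication by $\Phi$ is a normal operator, so $K$ is orthogonal to $\Phi\Z[A]$, and $\vol K\le\vol K\cdot\vol(\Phi\Z[A])=|G|$. A presentation of $\cM$ exhibits $\cM\otimes K$ as the cokernel of a map $\partial:K^a\to K^{a'}$ of bounded operator norm. The torsion subgroup of this cokernel has order at most
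$$\vol(\im\partial)=\frac{\det'(\partial)\,(\vol K)^a}{\vol(\ker\partial)}\le C^{a\,{\rm rank}\,K}|G|^a,$$
where $\det'$ is the product of the nonzero singular values. Now use (\ref{few}).
\end{proof}

Two nonzero elements of $\cR$ are \emph{coprime} if their only common divisors are units. The next lemma is a quantitative form of the fact that they define a system of zero entropy \cite{lsw, schmidt}. The valuation argument in its proof follows the ideas of \cite{bierigroves}.

\begin{lemma}\label{coprime}
If $f,g$ are coprime and $I=(f,g)$, then $\tor(\cR/I\otimes\Z[A])=O(n/\delta)$.
\end{lemma}

\begin{proof}
By Gauss's Lemma, for any basis of $\Z^d$ and any $i$, the ideal $I$ contains a nonzero polynomial that does not involve $t_i$.

Choose $w\in\R^d$ with coordinates independent over $\Q$. We claim that $I$ contains an element of the form
\begin{equation}\label{monic}
h=1+\sum_{w\cdot\a<0}c_\a t^\a.
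\end{equation}
Such elements are closed under products, and $I$ contains a product of primes that contain $I$. So it suffices to find one in each prime $\mathfrak p\supseteq I$. Suppose that $\mathfrak p$ contains none. In the subring of $\cR/\mathfrak p$ spanned by the $t^\a$ with $w\cdot\a\le0$, those with $w\cdot\a<0$ then span a proper ideal. By Chevalley's extension theorem, the fraction field of $\cR/\mathfrak p$ has a valuation $v$ with $v(t^\a)>0$ whenever $w\cdot\a<0$. In particular, $\a\mapsto v(t^\a)$ is injective.

In a vanishing sum of nonzero terms, two terms have the same valuation. If the field has characteristic $p>0$, it follows that $f$ and $g$ are both divisible by $p$, a contradiction. In characteristic 0, the group $v(\Q^\times)$ is cyclic, and hence so is $\{\a:v(t^\a)\in v(\Q^\times)\}$. By the first paragraph, this subgroup contains, for each $i$, a nonzero vector whose $i$th coordinate is 0. No cyclic subgroup does so. The claim is proved.

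After perturbing $w$ to a rational direction and changing the basis of $\Z^d$, we may assume that the exponents in the sum (\ref{monic}) have negative last coordinate. This changes $\delta$ by a bounded factor. Choose also $0\ne h'\in I$ not involving $t_d$.

Let $\T=\R/\Z$, and let $\cR$ act on $\T^{\Z^d}$ by $(t^\a x)_\m=x_{\m+\a}$. Put $Y=\{x:fx=gx=0\}$. The group $Y_\L$ of $\L$-periodic points of $Y$ is dual to $\cR/I\otimes\Z[A]$, so we must count its components. Fix $0<\varepsilon_0<1/(\|f\|+\|g\|)$. A point of $Y_\L$ with all coordinates within $\varepsilon_0$ of 0 lifts to a real periodic solution of $fx=gx=0$. It therefore lies in the identity component.

For an integer $L\ge1$, we partition $Y$ into $\exp(O(L^{d-1}))$ classes so that points in one class differ by at most $\varepsilon_0$ at each site of $[0,L)^d$. By repeated use of $hx=0$, the value at such a site is an integer combination of the values on
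$$[-CL,CL]^{d-1}\times[-C,-1],$$
with coefficients of total size at most $e^{CL}$. So it suffices to specify $x$ on each of these boundedly many layers to within $\varepsilon_1=\varepsilon_0e^{-CL}$.

Lift the values on a layer to $[0,1)$. The translates of $h'$ supported in the layer give linearly independent functionals, and their number falls short of the number of sites by $O(L^{d-2})$. On the lift they take bounded integer values. The lift thus lies in one of $\exp(O(L^{d-1}))$ affine subspaces of dimension $O(L^{d-2})$. The unit ball of a normed space of dimension $j$ is covered by $(6/\varepsilon_1)^j$ sets of diameter at most $\varepsilon_1$. Applying this with the supremum norm gives the partition.

Finally let $L'=\lceil\delta/\sqrt d\,\rceil$. The box $[0,L')^d\cap\Z^d$ injects in $A$. Taking a maximal family of disjoint translates of it, we see that $A$ is covered by at most $n/L'^d$ boxes of side $L=2L'-1$. Two points of $Y_\L$ that have the same class on each of these boxes lie in the same component. Hence there are $\exp(O(n/L))$ components.
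\end{proof}

\begin{lemma}\label{null}
Let $\cN$ be a finitely generated module annihilated by $F$ and by some $g$ coprime to $F$. Then for each $i\ge0$ the group $\Tor_i(\cN,S)$ is finite, and $\log|\Tor_i(\cN,S)|=O(\nu)$.
\end{lemma}

\begin{proof}
Put $I=(F,g)$. The Koszul complex resolves $\cR/I$, and $F$ acts injectively on $S$. Hence $\Tor_0(\cR/I,S)$ and $\Tor_1(\cR/I,S)$ are the cokernel and kernel of $g$ on the finite group $S/FS$, and the higher Tor groups vanish. The two groups have the same order, whose logarithm is $O(\nu)$ by Lemmas \ref{discard} and \ref{coprime}.

In general, choose an exact sequence $0\to\cN'\to(\cR/I)^a\to\cN\to0$. Then $I\cN'=0$, and
$$|\Tor_i(\cN,S)|\le|\Tor_i(\cR/I,S)|^a\,|\Tor_{i-1}(\cN',S)|,$$
where $\Tor_{-1}=0$. Induction on $i$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
Embed $\cF=\cM/\cT$ in a free module $\cR^a$ with torsion cokernel $\cT'$. Choose $F\ne0$ annihilating $\cT$ and $\cT'$, and let $\cU$ be either of these modules.

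Let $W$ be the multiplicative set of elements coprime to $F$. The ring $W^{-1}\cR$ is a UFD with finitely many primes, hence a PID. So $W^{-1}\cU\cong W^{-1}\cD$ for some $\cD=\bigoplus_j\cR/(f_j)$ with all $f_j$ dividing $F$. Since $\cD$ embeds in $W^{-1}\cD$, clearing denominators gives an exact sequence
$$0\to\cD\to\cU\to\cN\to0$$
with $\cN$ as in Lemma \ref{null}. Then $\D_0(\cN)=1$ and $\prod f_j=\D_0(\cU)$. Each $f_j$ acts injectively on $S$, so $\Tor_i(\cD,S)=0$ for $i\ge1$. From (\ref{norm}) and Lemma \ref{null} we obtain
$$\log|\cU\otimes S|=\sum_{\zeta\in\Omega^*}\log|\D_0(\cU)(\zeta)|+O(\nu),\qquad\log|\Tor_i(\cU,S)|=O(\nu)\quad(i=1,2).$$

The torsion subgroup of $\cF\otimes S$ is $\Tor_1(\cT',S)$, and $\Tor_1(\cF,S)\cong\Tor_2(\cT',S)$. The exact sequence
$$\Tor_1(\cF,S)\to\cT\otimes S\to\cM\otimes S\to\cF\otimes S\to0$$
and Lemma \ref{discard} now yield
$$\tor(\cM\otimes\Z[A])=\sum_P\sum_{\zeta\in\Omega^*}\log|P(\zeta)|+O(\nu).$$
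The product of the nonzero numbers $|P(\zeta)|$ with $\zeta\in\Omega\setminus\Omega^*$ is a positive integer, and by (\ref{few}) its logarithm is $O(n/\delta)$. So the inner sum is $n\,m_\L(P)+O(\nu)$.
\end{proof}

\section{Small values at roots of unity}\label{small}

In this section $P=\sum_{\a\in\Sigma}c_\a t^\a$ is irreducible of rank $d\ge2$, with all $c_\a\ne0$. Put $\mu=|\Sigma|$ and $\beta=1/(6\mu)$. For $J\subseteq\Sigma$, let $P_J=\sum_{\a\in J}c_\a t^\a$. For $\zeta\in\U^d$ define
$$u(\zeta)=-\log|P(\zeta)|,\qquad s(\zeta)=\min_{\emptyset\ne J\subsetneq\Sigma}|P_J(\zeta)|.$$
If $\zeta$ has finite order and $P(\zeta)\ne0$, then the norm of $P(\zeta)$ is a nonzero integer. Hence
\begin{equation}\label{liouville}
u(\zeta)\le\varphi(\ord\zeta)\log\|P\|.
\end{equation}

\begin{definition}
Let $\tau>0$. A point $\zeta\in\U^d$ is \emph{$\tau$-regular} if $0<|P(\zeta)|<1$ and $s(\zeta)\ge|P(\zeta)|^\tau$. It is \emph{regular} if it is $(\beta/2)$-regular.
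\end{definition}

The condition becomes stronger as $\tau$ decreases. We count regular torsion points at three scales of $u$. Two theorems from Diophantine geometry will be needed.

\begin{prop}\label{ess}{\rm\cite{ess}} Let $a_1,\ldots,a_j\in\C^\times$, and let $\Gamma\subset(\C^\times)^j$ be a finitely generated group. The number of solutions in $\Gamma$ of $a_1x_1+\cdots+a_jx_j=1$ for which no nonempty subsum on the left vanishes is bounded in terms of $j$ and the rank of $\Gamma$ alone.
\end{prop}

For $Z\subseteq\R^d$, let $Z^{\rm alg}$ be the union of the connected semialgebraic subsets of $Z$ of positive dimension. Distances to such sets are taken in the maximum norm. The height of a rational point is the largest absolute value of a numerator or denominator of its coordinates.

\begin{prop}\label{hab}{\rm\cite[Theorem 2]{habegger}} Let $Z\subseteq\R^d$ be closed and definable in a polynomially bounded o-minimal structure, such as $\R_{\rm an}$. For $\varepsilon>0$ there are $C\ge1$ and $\vartheta\in(0,1]$ such that, for all $x\ge1$ and $\lambda\ge1/\vartheta$, at most $Cx^\varepsilon$ points $\theta\in\Q^d$ of height at most $x$ satisfy
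$$\dist(\theta,Z)<x^{-\lambda}\quad\text{and}\quad\dist(\theta,Z^{\rm alg})\ge x^{-\vartheta\lambda}.$$
\end{prop}

We first show that a regular point at which $P$ is small is close to a zero of $P$ in every direction.

\begin{lemma}\label{root}
There is a constant $u_0$ with the following property. If $\zeta$ is regular, $u(\zeta)\ge u_0$, and $v\in\R^d$ is a unit vector, then the entire function $g(w)=P(\zeta\,\be(wv))$ has a zero with $|w|\le e^{-\beta u(\zeta)}$.
\end{lemma}

\begin{proof}
The numbers $\omega_\a=\a\cdot v$, $\a\in\Sigma$, are bounded. Since $P$ has rank $d$, the largest exceeds the smallest by at least a constant independent of $v$. Cutting at the largest gap, we split $\Sigma$ into nonempty sets $J,J'$ with $|\omega_\a-\omega_{\a'}|\ge c$ for $\a\in J$, $\a'\in J'$.

The polynomials $\prod_{\a\in J}(x-\omega_\a)$ and $\prod_{\a\in J'}(x-\omega_\a)$ have bounded coefficients, and their resultant is bounded away from 0. B\'ezout's identity for them provides a polynomial $p$, of degree less than $\mu$ and with bounded coefficients, such that $p(\omega_\a)$ is 1 on $J$ and 0 on $J'$. Then $P_J(\zeta)$ is the value at 0 of $p\bigl(\frac1{2\pi i}\frac d{dw}\bigr)g$. Hence
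$$s(\zeta)\le C\max_{j<\mu}|g^{(j)}(0)|.$$

On the unit disk, $|g|$ is bounded by a constant $C_1$. Write $u=u(\zeta)$, and suppose that $g$ has no zero in the disk of radius $R=e^{-\beta u}$. Harnack's inequality for $\log(C_1/|g|)$ gives $|g(w)|\le C_1^{2/3}e^{-u/3}$ for $|w|\le R/2$. By Cauchy's estimates,
$$e^{-u/6}\le s(\zeta)\le CR^{-(\mu-1)}e^{-u/3}=Ce^{-u/6-\beta u}.$$
This is false for large $u$.
\end{proof}

\begin{lemma}\label{coarse}
For $U\ge u_0$, the number of regular $\zeta\in\Omega$ with $u(\zeta)\ge U$ is $O(ne^{-\beta U}+n^{1-1/d})$.
\end{lemma}

\begin{proof}
We have $\Omega=\be(\L^*)$, where the dual lattice $\L^*$ has covolume $1/n$. Choose $0\ne v_0\in\L^*$ with $|v_0|=O(n^{-1/d})$. Let $o$ be the order of $\be(v_0)$, and put $a=ov_0\in\Z^d$. The group $\Omega$ is a union of $n/o$ cosets $\{\zeta_0\xi^a:\xi^o=1\}$, where $\xi^a=(\xi^{a_1},\ldots,\xi^{a_d})$.

If a coset contains a regular point, then the one-variable Laurent polynomial $P(\zeta_0t^a)$ is nonzero and has $O(|a|)$ zeros. Apply Lemma \ref{root} with $v=a/|a|$. Each $\xi$ that we must count lies within $O(e^{-\beta U}/|a|)$ of one of these zeros. A disk of this radius contains $O(1+oe^{-\beta U}/|a|)$ of the $o$th roots of unity. So the coset contributes $O(o|v_0|+oe^{-\beta U})$ points.
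\end{proof}

The next lemma combines Proposition \ref{hab} with Ax's theorem, in the manner of \cite{habegger} and \cite[Section 2]{dimitrov}.

\begin{lemma}\label{middle}
For $\varepsilon>0$ there are $\tau\in(0,\beta/2]$ and $\lambda>0$ such that, for $x\ge2$, the number of $\tau$-regular points $\zeta$ of order at most $x$ with $u(\zeta)\ge\lambda\log x$ is $O_\varepsilon(x^\varepsilon)$.
\end{lemma}

\begin{proof}
The set $Z=\{\theta\in[0,1]^d:P(\be(\theta))=0\}$ is compact and definable in $\R_{\rm an}$. We may assume that it is nonempty, since otherwise $u$ is bounded. By the {\rm\char'114}ojasiewicz inequality there is $c_1>0$ such that $\dist(\theta,Z)<|P(\be(\theta))|^{c_1}$ whenever $\theta\in[0,1]^d$ and $P(\be(\theta))$ is small and nonzero.

We claim that $s\circ\be$ vanishes on $Z^{\rm alg}$. Consider a nonconstant analytic semialgebraic arc $\theta(\cdot)$ in $Z$. Call $\a,\a'\in\Sigma$ equivalent if $(\a-\a')\cdot\theta$ is constant on the arc. Since $P$ has rank $d$, there are at least two classes. Exponentials of algebraic functions with pairwise nonconstant differences are linearly independent over $\C$, a special case of \cite{ax}. So $P_J\circ\be$ vanishes on the arc for each class $J$. By cell decomposition, such arcs are dense in $Z^{\rm alg}$, and the claim follows. As $s\circ\be$ is Lipschitz, we get $\dist(\theta,Z^{\rm alg})\ge c_2\,s(\be(\theta))$ for some $c_2>0$.

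Take $\vartheta$ from Proposition \ref{hab} with $\varepsilon/2$ in place of $\varepsilon$, and set $\tau=\min\{\beta/2,\vartheta c_1/4\}$. A point of order at most $x$ is $\zeta=\be(\theta)$, with $\theta\in[0,1)^d$ rational of height at most $x$. Suppose that it is $\tau$-regular and that $U\le u(\zeta)<2U$, where $U\ge\lambda\log x$. If $\lambda$ is large enough, then $\lambda'=c_1U/\log x$ is at least $1/\vartheta$, and
$$\dist(\theta,Z)<e^{-c_1U}=x^{-\lambda'},\qquad\dist(\theta,Z^{\rm alg})\ge c_2e^{-2\tau U}\ge x^{-\vartheta\lambda'}.$$
There are therefore $O(x^{\varepsilon/2})$ such points. By (\ref{liouville}), $O(\log x)$ values of $U$ suffice.
\end{proof}

The third count is the main step. We turn several very small values into exact solutions of one unit equation.

\begin{prop}\label{bounded}
There are constants $k_0,n_0$ and $\kappa_0\in(0,1/2)$ with the following property. For $n\ge n_0$, let $\cX_n$ be the set of regular points $\zeta$ of order dividing $n$ with $u(\zeta)\ge n^{1-\kappa_0}$. Then $|\cX_n|\le k_0$. Moreover, every $\zeta\in\cX_n$ satisfies
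\begin{equation}\label{subsum}
s(\zeta)\ge\exp(-Cn^{1-2\kappa_0}).
\end{equation}
\end{prop}

\begin{proof}
Fix $\a_0\in\Sigma$, and define $\psi:(\C^\times)^d\to(\C^\times)^{\mu-1}$ by $\psi(y)=(y^{\a-\a_0})_{\a\ne\a_0}$. Since $P$ has rank $d$, the kernel of $\psi$ has finite order $k_1$. Let $k_2$ be the bound of Proposition \ref{ess} for the equation
\begin{equation}\label{unit}
\sum_{\a\ne\a_0}(-c_\a/c_{\a_0})\,x_\a=1
\end{equation}
and groups of rank at most $\mu-1$. Put $k_0=k_1k_2$, $g=d(k_0+1)$ and $\kappa_0=1/(2g)$.

Take any $\zeta_0,\ldots,\zeta_{k_0}\in\cX_n$, not necessarily distinct. Number them so that $U=u(\zeta_0)$ is the largest of the $u(\zeta_i)$. We will show that each satisfies (\ref{subsum}) and that two of them coincide. Throughout, $n$ is assumed large.

Together the points form one point $\boldsymbol\zeta\in\U^g$, and $\{\a\in\Z^g:\boldsymbol\zeta^\a=1\}$ has index at most $n$. By Minkowski's second theorem, it contains a subgroup $\Gamma$ of rank $g-1$ and covolume $O(n^{1-1/g})$. Let $\ba\in\Z^g$ be a primitive vector orthogonal to $\Gamma$, and let $q$ be the index of $\Gamma$ in $\ba^\perp\cap\Z^g$. The latter group has covolume $|\ba|$, so
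\begin{equation}\label{degree}
q|\ba|=O(n^{1-2\kappa_0}).
\end{equation}
Choose $\a^*\in\Z^g$ with $\a^*\cdot\ba=1$, and put $\xi=\boldsymbol\zeta^{\a^*}$. The character $\boldsymbol\zeta\xi^{-\ba}$ is trivial on $\Gamma+\Z\a^*$, which has index $q$ in $\Z^g$. Splitting into blocks of length $d$, we obtain
$$\zeta_i=\eta_i\xi^{a_i},\qquad\eta_i\in\U^d,\quad\eta_i^q=1,\quad a_i\in\Z^d,\quad|a_i|\le|\ba|.$$

If $a_0=0$, then $U\le q\log\|P\|$ by (\ref{liouville}), contrary to (\ref{degree}). So $a_0\ne0$. The Laurent polynomial $f(t)=P(\eta_0t^{a_0})$ is nonzero, because $f(\xi)\ne0$. By Lemma \ref{root} it has a zero $z=\xi\exp(2\pi iw/|a_0|)$ with $|w|\le e^{-\beta U}$. The points $y_i=\eta_iz^{a_i}$ then satisfy
\begin{equation}\label{close}
|y_i-\zeta_i|=O(ne^{-\beta U}).
\end{equation}

Let $\K$ be the field of $q$th roots of unity, and put $D=[\K(z):\Q]$. Then $D=O(q|\ba|)$. Write $\hgt$ for the absolute logarithmic Weil height; the properties we use are in \cite[Chapter 1]{bg}. The product of the conjugates of $f$ under ${\rm Gal}(\K/\Q)$ is a nonzero integer Laurent polynomial with logarithmic Mahler measure at most $q\log\|P\|$. At least $D$ of its zeros, counted with multiplicity, are conjugates of $z$. Hence $D\hgt(z)\le q\log\|P\|$. For every $J\subseteq\Sigma$ we also have
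$$\hgt(P_J(y_i))\le\log\|P\|+C|\ba|\hgt(z).$$
A nonzero $x\in\K(z)$ satisfies $|x|\ge e^{-D\hgt(x)}$. With (\ref{degree}) this shows that
\begin{equation}\label{gap}
P_J(y_i)=0\quad\text{or}\quad|P_J(y_i)|\ge\exp(-Cn^{1-2\kappa_0}).
\end{equation}

First take $J=\Sigma$. By (\ref{close}) we have $|P(y_i)|\le\exp(-cn^{1-\kappa_0})$. So $P(y_i)=0$ for every $i$.

Next let $J$ be proper and nonempty. Regularity gives $|P_J(\zeta_i)|\ge e^{-\beta U/2}$, so (\ref{close}) implies
$$|P_J(y_i)-P_J(\zeta_i)|\le\tfrac12|P_J(\zeta_i)|.$$
Thus $P_J(y_i)\ne0$, and (\ref{gap}) yields (\ref{subsum}).

We have shown that each $\psi(y_i)$ solves (\ref{unit}) with no vanishing subsum. Its coordinates lie in the group generated by $z$ and the $q$th roots of unity, which has rank at most 1. Hence the $\psi(y_i)$ take at most $k_2$ values. If $\psi(y_i)=\psi(y_j)$, then $\psi(\zeta_i)$ and $\psi(\zeta_j)$ differ by $o(1/n)$, by (\ref{close}). Their coordinates are $n$th roots of unity, so they are equal. Therefore at most $k_1k_2=k_0$ of the $\zeta_i$ are distinct.
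\end{proof}

\begin{remark}
The closest earlier statement is Theorem 4 of \cite{dimitrov}, proved by the Thue--Siegel method. It bounds the number of $n$-torsion points, outside certain torsion cosets, with $u(\zeta)>\varepsilon\varphi(n)$, and the bound depends on $\varepsilon$. We need the lower threshold $n^{1-\kappa_0}$, because it allows the remaining points to be summed by Lemma \ref{middle}.

Passing to a one-dimensional subgroup of small degree is a device used in \cite{dh}, where it is traced to earlier work of W.~Duke and of Habegger, and in \cite{cheng}. Habegger \cite[Theorem 7]{habegger} showed that very small sums of $p$th roots of unity occur only for a sparse set of primes $p$. For one five-term polynomial, Q.~Cheng \cite{cheng} has a polylogarithmic count at a scale close to that of Lemma \ref{middle}.
\end{remark}

\section{Evaluating the growth rate}\label{proofs}

For $0\ne Q\in\cR$ and $0<\eta\le1$, define the nonnegative \emph{tail}
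$$T_\L(Q,\eta)=-\frac1n\sum_{\zeta\in\Omega,\ 0<|Q(\zeta)|<\eta}\log|Q(\zeta)|.$$

\begin{lemma}\label{tail}
For each $a\in(0,1)$ there is $\kappa>0$ such that
$$m_\L(Q)=m(Q)-T_\L(Q,\delta^{-a})+O(\delta^{-\kappa}).$$
\end{lemma}

\begin{proof}
By the transference theorems of the geometry of numbers \cite{cassels}, the Voronoi cells of $\L^*$ have diameter $O(1/\delta)$. So the average over $\Omega$ of a function with Lipschitz constant $L$ differs from its integral by $O(L/\delta)$. Also, the subset of $\U^d$ where $|Q|<y$ has measure $O(y^c)$ for some $c>0$ (see \cite[Chapter 3]{ew}).

Put $\eta=\delta^{-a}$. The function $\log\max\{|Q|,\eta\}$ has Lipschitz constant $O(1/\eta)$, and its integral is $m(Q)+O(\eta^c)$. Its average over $\Omega$ is therefore $m(Q)+O(\eta^c+\delta^{a-1})$. In the same way, a Lipschitz cutoff equal to 1 where $|Q|\le\eta$ and to 0 where $|Q|\ge2\eta$ shows that $|Q|<\eta$ on a proportion $O(\eta^c+\delta^{a-1})$ of $\Omega$. The average differs from $m_\L(Q)+T_\L(Q,\eta)$ by this proportion times $\log\eta$.
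\end{proof}

Let $P$ be as in Section \ref{small}. Set $\cX_n=\emptyset$ for $n<n_0$, and put
$$w_P(\L)=\frac1n\sum_{\zeta\in\cX_n\cap\Omega}u(\zeta).$$

\begin{prop}\label{riemann}
Let $P$ be irreducible of rank $d\ge2$, and fix $k\ge k_0$.
\begin{itemize}
\item[\rm(i)] For some $\kappa>0$, both $m(P)-m_\L(P)$ and $\df_P^k(\L)$ equal $w_P(\L)+O(\delta^{-\kappa})$.
\item[\rm(ii)] For $\varepsilon>0$ and $x,y\ge1$, the number of lattices of index at most $x$ with $w_P(\L)>1/y$ is $O_\varepsilon(y^dx^\varepsilon)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) We have $0\le m_\L(P)\le\log\|P\|$, and the other quantities are bounded by (\ref{liouville}). So we may assume that $\delta$ is large. Write $T=T_\L(P,\delta^{-1/2})$. The points of $\cX_n\cap\Omega$ occur in this tail, and there are at most $k$ of them. Hence
$$w_P(\L)\le T,\qquad w_P(\L)\le\df^k_P(\L)\le T+\frac{k\log\delta}n.$$
By Lemma \ref{tail} it suffices to prove $T\le w_P(\L)+O(\delta^{-\kappa})$. Take $\tau$ and $\lambda$ from Lemma \ref{middle} with $\varepsilon=\kappa_0/2$. We divide the points of the tail into four groups.

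First consider the points that are not $\tau$-regular. For proper nonempty $J\subset\Sigma$, let
$$Q_J(t)=P(t)P(t^{-1})+P_J(t)P_J(t^{-1}),$$
which equals $|P|^2+|P_J|^2$ on $\U^d$. If $P$ divided $P_J$, a comparison of Newton polytopes would show that the quotient is constant, which is impossible. As $P$ is irreducible, the common zeros of $P$ and $P_J$ have codimension at least 2. Proposition \ref{atoral} and Lemma \ref{tail} now give $T_\L(Q_J,\delta^{-\tau/2})=O(\delta^{-\kappa})$. At a point of the first group, some $J$ satisfies
$$0<Q_J(\zeta)\le2|P(\zeta)|^{2\tau}\le|P(\zeta)|^\tau<\delta^{-\tau/2}.$$
So this group contributes at most $\tau^{-1}\sum_JT_\L(Q_J,\delta^{-\tau/2})=O(\delta^{-\kappa})$ to $T$.

Second, consider the $\tau$-regular points with $u(\zeta)<\lambda\log n$. Apply Lemma \ref{coarse} on unit intervals of values of $u$, from $\frac12\log\delta$ to $\lambda\log n$. The contribution is $O(\delta^{-\beta/2}\log\delta+n^{-1/d}\log^2n)$.

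Third, by Lemma \ref{middle}, there are $O(n^{\kappa_0/2})$ points that are $\tau$-regular with $\lambda\log n\le u(\zeta)<n^{1-\kappa_0}$. They contribute $O(n^{-\kappa_0/2})$.

All other points of the tail lie in $\cX_n$, and they contribute at most $w_P(\L)$. Since $\delta^d=O(n)$, this proves (i).

(ii) Now take $\tau$ and $\lambda$ from Lemma \ref{middle} for the given $\varepsilon$. Suppose that $\zeta\in\cX_n$ with $x/2<n\le x$, and that $x$ is large. Then $u(\zeta)\ge\lambda\log x$, and $\zeta$ is $\tau$-regular by (\ref{subsum}). Summing over dyadic ranges of $n$, we find that $\bigcup_{n\le x}\cX_n$ has $O_\varepsilon(x^\varepsilon)$ elements.

If $w_P(\L)>1/y$, then some $\zeta\in\cX_n\cap\Omega$ has $u(\zeta)>n/(k_0y)$. By (\ref{liouville}), the index $n/\ord\zeta$ of $\L$ in $\ker\zeta$ is $O(y)$. So each $\zeta$ accounts for $O(y^d)$ lattices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
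Let $\cM=\coker(\partial_2:C_2\to C_1)$ be the twisted Alexander module. Since $\cM/H_1(X';V)$ embeds in the free module $C_0$, the torsion submodule of $\cM$ has order $\D$. In the same way, $H_1(X_\L;V)$ and $\cM\otimes\Z[A]$ have the same $\Z$-torsion subgroup. Proposition \ref{reduction} gives
\begin{equation}\label{total}
E(\L)=\sum_P\bigl(m(P)-m_\L(P)\bigr)+O(\nu/n),
\end{equation}
where for the moment the sum is over all irreducible factors of $\D$.

Fix such a factor. After multiplying by a monomial, regard it as an irreducible element of $\Z[M_P]$, and choose a basis of $M_P$. Put $\L_P=\L\cap M_P$. Restriction of characters maps $\Omega$ onto the dual of $A_P$. Hence $m_\L(P)=m_{\L_P}(P)$, while $m(P)$ is unchanged. If $P$ has positive rank, then $\<\L_P\>\ge c\delta$.

Factors of rank 0 contribute nothing to (\ref{total}). For a factor of rank 1, the classical one-variable estimate gives a contribution $O(\log(2|A_P|)/|A_P|)$. It follows from Baker's bound $|z^j-1|\ge(2j)^{-C}$, valid for a fixed algebraic $z$ whenever $z^j\ne1$ (see \cite[Chapter 1]{ew}). The other noncritical factors contribute $O(\delta^{-\kappa})$, by Proposition \ref{atoral}. To each critical factor we apply Proposition \ref{riemann} in $M_P$, with $k$ the largest of the constants $k_0$. Thus
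\begin{equation}\label{final}
E(\L)=\sum_{P\ {\rm critical}}w_P(\L_P)+O(\delta^{-\kappa})=\sum_{P\ {\rm critical}}\df^k_P(\L)+O(\delta^{-\kappa}),
\end{equation}
where we may take $\kappa\le1$. This is statement (1). Statement (2) follows, because (\ref{liouville}) gives
$$0\le\df^k_P(\L)\le k\rho_P(\L)\log\|P\|.$$

For (3), take $C$ at least as large as the implied constants in (\ref{final}). Each lattice to be counted has $w_P(\L_P)>c/y$ for some critical $P$, say of rank $r'\ge r$. By Proposition \ref{riemann}(ii), there are $O_\varepsilon(y^dx^\varepsilon)$ possibilities for $\L_P$.

Fix one of them, of index $n'\le x$ in $M_P$, and write $\Z^d=M_P\oplus M'$. Then $\L$ is determined by its projection $\bar\L\subseteq M'$, which has index at most $x/n'$, together with a homomorphism $\bar\L\to M_P/\L_P$. There are $O((x/n')^{d-r'})$ choices for the first and $(n')^{d-r'}$ for the second. This gives $O(x^{d-r})$ lattices for each $\L_P$.
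\end{proof}

\begin{proof}[Proof of Corollary \ref{sparse}]
Let $\mathcal E$ consist of the lattices with $|E(\L)|>C\delta^{-\kappa}+1/\log(3n)$. Apply Theorem \ref{main}(3) with $y=\log(3x)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{net}]
If $\L\subseteq q\Z^d$, then $\delta\ge q$ and $\L_P\subseteq qM_P$. For critical $P$, the group $A_P$ therefore has at least two invariant factors divisible by $q$. So $\rho_P(\L)\le e_P/|A_P|\le1/q$. If $r=d$, then $A_P=\Z^d/\L$ for every critical $P$. Both assertions now follow from Theorem \ref{main}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{criterion}]
Deficits are nonnegative. By Theorem \ref{main}(1), the limit exists exactly when each of them tends to 0.

Suppose that they do. Given $\zeta$, write $\Z^d=M_P\oplus M'$ and take $\L=\ker\zeta\oplus(\ord\zeta)M'$. Then $\<\L\>\to\infty$ as $\<\ker\zeta\>\to\infty$, and $-\log|P(\zeta)|\le\df^k_P(\L)\ord\zeta$. The stated estimate follows.

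Conversely, suppose that $\df^k_P(\L)\ge c$ along a sequence with $\<\L\>\to\infty$. For each term, some character $\zeta$ of $A_P$ with $P(\zeta)\ne0$ satisfies
$$-\log|P(\zeta)|\ge c|A_P|/k\ge(c/k)\ord\zeta.$$
By (\ref{liouville}), $\L_P$ has bounded index in $\ker\zeta$. Hence $\<\ker\zeta\>\to\infty$, and the estimate fails.
\end{proof}

\section{Examples}\label{examples}

\begin{example}
The Whitehead link group has a total representation in ${\rm GL}_4\Z$, whose twisted Alexander polynomial is computed in \cite[Section 5]{sw08}. With $p_i=t_i+t_i^{-1}-2$, the coefficient array given there is, up to a monomial, that of
$$(p_1p_2-2)^2+4.$$
This polynomial is positive on $\U^2$, so it has no critical factor. Theorem \ref{main} gives $E(\L)=O(\<\L\>^{-\kappa})$ for all lattices. Only Section \ref{periodic} and Lemma \ref{tail} are needed in such a case.
\end{example}

\begin{example}
The 2-bridge link $6^2_2$ has Alexander polynomial
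$$P=t_1+t_1^{-1}+t_2+t_2^{-1}-1.$$
Its Newton polygon allows only a factorization into two binomials, and such a product has four terms. So $P$ is irreducible. It is real on $\U^2$, with $P(1,1)=3$ and $P(-1,-1)=-5$. It therefore vanishes on a curve and is critical. A permutation representation contains the trivial representation over $\Q$, so $P$ divides $\D$ for every permutation representation of the link group. The atoral theorems apply to none of these representations.

For all of them, Corollary \ref{sparse} gives convergence to $m(\D)$ after omitting $O_\varepsilon(x^\varepsilon)$ of the covers of degree at most $x$. Corollary \ref{net} gives convergence along $\L=a\Z\oplus b\Z$ as $\gcd(a,b)\to\infty$. Since $\varphi(j!)/j!\to0$, it also gives convergence along any sequence of cyclic covers of degrees $j!$ with $\<\L\>\to\infty$.

By Corollary \ref{criterion}, the unrestricted limit for the trivial representation amounts to a subexponential lower bound for $|P|$ at torsion points. After the substitution $t_i\mapsto-t_i$, these values are the symmetric five-term sums studied by Cheng \cite{cheng}. He derives such a bound at prime orders from a uniform $abc$ conjecture. We do not know an unconditional proof.
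\end{example}

\end{document}
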